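\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\sss}{\subsubsection}

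\title{Algebraic integrability of the generalized Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture that the periodic Toda system of every affine Lie algebra, twisted or not, is algebraically completely integrable. More generally, consider an irreducible system with exponential interactions, of rank at least two, whose exponents surround the origin. We show that Birkhoff integrability, algebraic complete integrability and the Painlev\'e property are equivalent for it. When they hold, the phase space completes to a smooth symplectic variety with a proper Lagrangian fibration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalized Toda systems and their integrability}
Let $E$ be a Euclidean space of dimension $r\ge2$, and let $S\subset E-\{0\}$ be a finite spanning set. A \emph{generalized Toda system} with \emph{spectrum} $S$ is given by a Hamiltonian
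\begin{equation}\label{H}
H=\tfrac12(p,p)+\sum_{\gamma\in S}c_\gamma e^{\gamma},\qquad e^\gamma:=\exp(\gamma,q),\quad c_\gamma\in\CC^\times,
\end{equation}
where $(q,p)\in E_\CC\times E_\CC$. We write $D$ for the time derivative, so that
\begin{equation}\label{motion}
De^\lambda=(\lambda,p)e^\lambda,\qquad Dp=-\sum_{\gamma\in S}c_\gamma e^\gamma\,\gamma .
\end{equation}
An \emph{integral} is a polynomial $F$ in $p$ with $DF=0$, whose coefficients are finite linear combinations of the $e^\lambda$, $\lambda\in E$. There are three classical ways in which \eqref{H} can be called integrable.
\begin{itemize}
\item It is \emph{Birkhoff integrable} if it has $r$ algebraically independent integrals. By Ziglin's lemma \cite{Zig}, their leading terms in $p$ can then be taken independent too.
\item It has the \emph{Painlev\'e property} if along every solution all the $e^\gamma$, $\gamma\in S$, continue to meromorphic functions of $t\in\CC$.
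\item It is \emph{algebraically completely integrable} (a.c.i.) if $\ZZ S$ is a lattice and the following holds for $T=\Hom(\ZZ S,\CC^\times)$. There are $r$ independent Poisson commuting integrals in $\cO(T^*T)$ whose general level set is a dense open subset of an abelian variety, and whose Hamiltonian vector fields are translation invariant on it.
\end{itemize}

The basic examples are the periodic Toda systems of Bogoyavlensky \cite{Bog}, for which $S$ is the set of simple roots of an affine Lie algebra. Adler and van Moerbeke \cite{AvM82} showed that, among systems with $r+1$ exponentials any $r$ of which have independent exponents, only these can be a.c.i. That all of them are in fact a.c.i.\ is conjectured in \cite[Chapter 9]{AvMV}.

\subsection{Main constructions and results}

\sss{Spectra of affine type} Write $\pair{\lambda,\alpha^\vee}=2(\lambda,\alpha)/(\alpha,\alpha)$. An \emph{affine base} is a spanning set $\Pi=\{\alpha_0,\dots,\alpha_r\}\subset E$ such that $(\pair{\alpha_j,\alpha_i^\vee})$ is an affine Cartan matrix, twisted or untwisted. Call $\alpha\in\Pi$ \emph{even} if $\pair{\alpha,\beta^\vee}\in2\ZZ$ for all $\beta\in\Pi$.

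\begin{defn}
The spectrum $S$ is \emph{of affine type} if for some affine base $\Pi$ we have
\[
\Pi\subset S\subset\Pi\cup\{\alpha/2:\alpha\in\Pi\text{ is even}\}.
\]
A lattice $\Lambda\subset E$ is then \emph{admissible} if $S\subset\Lambda$ and $\pair{\Lambda,\alpha^\vee}\subset\ZZ$ for all $\alpha\in\Pi$.
\end{defn}

The lattice $\ZZ S$ is always admissible. Let $W$ be the finite group generated by the reflections of $E$ in the vectors of $\Pi$.

\sss{The completed phase space} Fix an admissible $\Lambda$ and put $T=\Hom(\Lambda,\CC^\times)$. Let $A\subset\cO(T^*T)$ be the algebra of integrals and $\cA=\Spec A$. Let $\PP$ be the projective toric variety for $T$ whose fan has the $r+1$ rays spanned by the $-\alpha_i^\vee$.

\begin{theorem}\label{th:M}
Let $S$ be of affine type, with arbitrary coefficients $c_\gamma\in\CC^\times$.
\begin{enumerate}
\item $A$ is a Poisson commutative polynomial ring in $r$ variables.
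\item $T^*T$ is a dense open subset of a smooth symplectic variety $\cM$, and the natural map $T^*T\to\cA\times T$ extends to a finite morphism of degree $|W|$
\[
\nu=(f,b):\cM\to\cA\times\PP .
\]
\item The map $f$ is projective and flat, with connected fibers. Every smooth fiber is a torsor under an abelian variety, and the Hamiltonian vector fields of $A$ are translation invariant on it. The complement of $T^*T$ in such a fiber is the support of an ample divisor.
\end{enumerate}
\end{theorem}

Let $\sum n_i\alpha_i=0$ be the relation with coprime positive coefficients. In the Flaschka variables $a_i=c_{\alpha_i}e^{\alpha_i}$ used in \cite{AvMV}, the general symplectic leaf is a level set of $\prod a_i^{n_i}$, and this is $T^*T$ for $\Lambda=\ZZ\Pi$. In rank one the level sets are elliptic curves by inspection. So the case $S=\Pi$ settles the conjecture.

\begin{cor}
The periodic Toda system of every affine Lie algebra is a.c.i.
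\end{cor}

\sss{Equivalence of the three notions} Call $S$ \emph{irreducible} if it is not the union of two nonempty orthogonal subsets.

\begin{theorem}\label{th:equiv}
Assume that $S$ is irreducible, that $0$ lies in the interior of its convex hull, and that the $c_\gamma$ are real. The following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is Birkhoff integrable;
\item[(b)] $H$ is a.c.i.;
\item[(c)] $H$ has the Painlev\'e property;
\item[(d)] $S$ is of affine type.
\end{enumerate}
\end{theorem}

For positive $c_\gamma$, the convexity hypothesis says that the real energy levels are compact. The hypothesis $r\ge2$ is needed: in rank one every potential is Birkhoff integrable, and the energy levels can have any genus. Real coefficients are used only to quote a theorem of Kozlov and Treshchev in the proof of (a)$\Rightarrow$(d).

\subsection{Connection with earlier work}

\sss{Periodic Toda systems} Lax pairs, and linearization on the Jacobians of spectral curves, have long been known in all affine types \cite{AvM80}. The divisors at infinity were studied in \cite{Fl,AvM91}. The conjecture asks for an identification of the level sets themselves. This is classical for $A_r^{(1)}$ \cite{vMM,AvMV}. Twisted types have been verified one at a time in rank two, for instance $D_3^{(2)}$ in \cite{Deh} and $A_4^{(2)}$ in \cite{LDD}.

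The closest work is that of Jin and Yun \cite[\S2]{JY}. For a reductive group $G$ they construct a moduli space of wild Higgs bundles on $\PP^1$, and show that it is smooth and proper over its Hitchin base. Up to conventions, this gives the completion in Theorem \ref{th:M} for $S=\Pi$ of untwisted type. A twisted system is a folding of an untwisted one, which suggests another route to the twisted case. We do not use that route, and we know of no such reduction for spectra containing half roots.

\sss{General spectra} The necessary condition for Birkhoff integrability quoted in \S\ref{ss:spectra} is due to Kozlov and Treshchev \cite{KT}. Integrals for spectra with half roots were found by Sklyanin \cite{Skl} and Inozemtsev \cite{Ino}; see also \cite{KJC,DP}. The implication (c)$\Rightarrow$(d) is Kowalevski's method, as applied in \cite{AvM82,KT2}. We include proofs of the forms of these results that we need, apart from the theorem of \cite{KT}. The new content is Theorem \ref{th:M} for twisted types and for half roots, and with it the implication (a)$\Rightarrow$(b).

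\subsection{Proof sketch}
The guiding idea comes from \cite{JY}. Their moduli space is glued from the open Toda systems of pseudo-Levi subgroups, one for each proper subset of the affine Dynkin diagram. The gluing is recorded by a second map, to a toric variety, and together with the Hitchin map this gives a finite morphism.

We turn this property into a definition, so that no moduli problem is needed: $\cM$ is the normalization of $\cA\times\PP$ in the function field of $T^*T$. Properness is then automatic, and the difficulty moves to smoothness. We deal with it in two steps.

First, over each toric divisor we identify $\cM$ with an explicit chart built from a system of rank one (\S\ref{ss:chart}). Such charts are the principal balances of Painlev\'e analysis, and adjoining them to the phase space is a familiar procedure \cite{ES,AvMV}. Finiteness of $\nu$ on the charts shows that no divisor at infinity has been missed. Hence $D$ is a regular vector field on $\cM$.

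Second, Newton's equation \eqref{motion} shows that no subvariety at infinity is invariant under $D$ (Proposition \ref{p:noinv}). The singular locus would be one, so it is empty. In particular the charts of higher rank, that is, the lower balances, never have to be constructed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebra of integrals}\label{s:int}

In this section we produce integrals with prescribed leading terms. The \emph{symbol} $\sigma(F)$ of a polynomial $F$ in $p$ is its homogeneous part of top degree in $p$.

We freely use two normalizations. Translating $q$ by a vector of $E_\CC$ rescales the $c_\gamma$. Multiplying $S$ by a positive constant amounts to rescaling $q$, which multiplies the symplectic form by a constant.

\subsection{First properties}

\begin{lemma}\label{l:comm}
Let $S$ be arbitrary. The symbol of an integral is independent of $q$, all its exponents lie in $\ZZ S$, and any two integrals Poisson commute.
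\end{lemma}
\begin{proof}
We use the Birkhoff normal form at $p=\infty$. Consider formal series $\sum_{d\le d_0}g_d$, where $g_d$ is a finite sum of exponentials $e^\lambda$ times rational functions of $p$ that are homogeneous of degree $d$. The Poisson bracket has degree $-1$. Bracketing with $\frac12(p,p)$ multiplies the coefficient of $e^\lambda$ by $\pm(\lambda,p)$, which is invertible for $\lambda\ne0$.

Suppose the highest $q$-dependent term of $H$ has degree $d\le0$. Then it can be removed by $\exp(\operatorname{ad}g)$ for some $g$ of degree $d-1$, without changing the terms of higher degree. The composition of these automorphisms converges. It preserves symbols and brackets, and carries $H$ to a series $H_0(p)$ with symbol $\frac12(p,p)$.

A series commuting with $H_0$ is independent of $q$, since otherwise its highest $q$-dependent term would commute with $(p,p)$. This gives the first and third claims. For the second, split an integral according to the classes of its exponents modulo $\ZZ S$. Each piece is an integral, and by the first claim only the piece of the trivial class can be nonzero.
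\end{proof}

\subsection{Existence of integrals}

\begin{prop}\label{p:exist}
If $S$ is of affine type, every homogeneous element of $\CC[p]^W$ is the symbol of an integral.
\end{prop}

It suffices to treat a set of homogeneous generators. We consider two cases.

\sss{The case $S=\Pi$} Let the type be $X_N^{(m)}$. Let $\frg$ be the simple Lie algebra of type $X_N$, let $\mu$ be its diagram automorphism of order $m$, and let $\frh$ be the fixed space of $\mu$ in the Cartan subalgebra. By \cite[\S7.4, \S8.3]{Kac}, we can identify $\frh$ with $E_\CC$ and find $e_i,f_i\in\frg$, $0\le i\le r$, with
\[
[x,e_i]=(\alpha_i,x)e_i,\qquad [x,f_i]=-(\alpha_i,x)f_i,\qquad [e_i,f_j]=\delta_{ij}\alpha_i\qquad(x\in\frh).
\]
Put $N=\sum c_{\alpha_i}e^{\alpha_i}f_i$ and $L=p+\sum e_i+N$. Then \eqref{motion} gives $DL=[N,L]$. So for a homogeneous invariant polynomial $\phi$ on $\frg$, the function $\phi(L)$ is an integral. Its symbol is $\phi|_\frh$ whenever this restriction is nonzero.

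It remains to see that the restrictions generate $\CC[\frh]^W$. For $m=1$ this is Chevalley's theorem. For $m>1$, choose basic invariants of $\frg$ that are eigenvectors of $\mu$. Those not fixed by $\mu$ vanish on $\frh$. The fixed ones have degrees $2,4,\dots,2r$ for $\frg$ of type $A_{2r-1}$, $A_{2r}$ or $D_{r+1}$, degrees $2,6,8,12$ for $E_6$, and degrees $2,6$ for triality. In each case these are the degrees of $W$. Their only common zero on $\frh$ is $0$, because $\frh$ consists of semisimple elements. Hence they generate $\CC[\frh]^W$.

\sss{The case $S\ne\Pi$} A node is even exactly when it is joined to each neighbor by a double bond and is longer than that neighbor. The diagrams with such a node are $C_r^{(1)}$, $A_{2r}^{(2)}$ and $A_{2r-1}^{(2)}$, where $A_3^{(2)}$ means $D_3^{(2)}$. In all of them $W$ is the group of signed permutations. After normalizing, the potential is
\[
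V+\sum_{j=1}^{r-1}e^{q_j-q_{j+1}}+k_3e^{q_r}+\tfrac12k_4e^{2q_r},
\]
where either
\[
\text{(i)}\quad V=k_1e^{-q_1}+\tfrac12k_2e^{-2q_1},\qquad\text{or}\qquad\text{(ii)}\quad V=e^{-q_1-q_2}.
\]
We use the boundary Lax matrices of \cite{Skl,KJC}. Let $l=1$ in case (i) and $l=2$ in case (ii). Put $x_j=e^{q_{j-1}}$ and $y_j=e^{-q_j}$, with the following exceptions at the ends:
\[
y_{r+1}=k_3+k_4e^{q_r},\qquad x_1=k_1+k_2e^{-q_1}\ \text{ in (i)},\qquad x_2=2\cosh q_1\ \text{ in (ii)}.
\]
Then $Dp_j=x_jy_j-x_{j+1}y_{j+1}$ for $l\le j\le r$. Define
\[
L_j(u)=\begin{pmatrix}u-p_j&-e^{-q_j}\\ e^{q_j}&0\end{pmatrix},\qquad
N_j(u)=\begin{pmatrix}-u/2&y_j\\-x_j&u/2\end{pmatrix}.
\]
Multiplying out gives $DL_j=N_{j+1}L_j-L_jN_j$ for $l\le j\le r$. For any matrix $K=(\kappa_{ab})$ we have
\[
N_j(u)K-KN_j(-u)=\begin{pmatrix}-u\kappa_{11}+y_j\kappa_{21}+x_j\kappa_{12}&y_j(\kappa_{22}-\kappa_{11})\\ x_j(\kappa_{22}-\kappa_{11})&u\kappa_{22}-x_j\kappa_{12}-y_j\kappa_{21}\end{pmatrix}.
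\]
Put $s=2\sinh q_1$, so that $Dp_1=-sy_2$ in case (ii). Let
\[
K_-=\begin{pmatrix}k_1&u\\-k_2u&k_1\end{pmatrix}\text{ in (i)},\qquad
K_-=\begin{pmatrix}ux_2-p_1s&u^2-p_1^2\\ s^2&ux_2+p_1s\end{pmatrix}\text{ in (ii)},
\]
and $K_+=\begin{pmatrix}k_3&k_4u\\-u&k_3\end{pmatrix}$. The formula above gives
\[
DK_-=N_l(u)K_--K_-N_l(-u),\qquad N_{r+1}(-u)K_+=K_+N_{r+1}(u).
\]
Hence, with $Q=L_r\cdots L_l$, the polynomial
\[
\tau(u)=\tr\big(K_+Q(u)K_-Q(-u)^{-1}\big)
\]
satisfies $D\tau=0$.

Grade by total degree in $(u,p)$. The top parts of $L_j(u)$ and $L_j(-u)^{-1}$ are $(u-p_j)E_{11}$ and $-(u+p_j)E_{22}$. So the top part of $\tau$ is $\pm u^{3-l}\prod_{j=1}^r(u^2-p_j^2)$. The coefficients of $\tau$ therefore include integrals whose symbols are, up to sign, the elementary symmetric functions of $p_1^2,\dots,p_r^2$. This proves Proposition \ref{p:exist}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The space $\cM$ as a finite cover}\label{s:M}

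In this section we prove Theorem \ref{th:M}. Throughout, $S$ is of affine type and $\Lambda$ is admissible. By Lemma \ref{l:comm}, all integrals are regular functions on $T^*T$.

\subsection{The toric variety $\PP$}
Let $\xi_i=-\alpha_i^\vee\in\Hom(\Lambda,\ZZ)$. Any $r$ of the $\xi_i$ are linearly independent, and all $r+1$ of them satisfy a linear relation with positive coefficients. The same is true of the $\alpha_i$. So the cones $\sigma_J$ spanned by $\{\xi_j\}_{j\in J}$, for $J\subsetneq\{0,\dots,r\}$, form the fan of a projective toric variety $\PP$.

Let $\PP_J$ be the orbit attached to $\sigma_J$, which has codimension $|J|$. Let
\[
U_i=T\cup\PP_{\{i\}}=\Spec\CC[\lambda\in\Lambda:\xi_i(\lambda)\ge0].
\]
The complement of $\bigcup_iU_i$ in $\PP$ has codimension at least two.

\subsection{Charts of rank one}\label{ss:chart}

\sss{The chart $\cT_i$} Fix $i$. Write $\alpha=\alpha_i$ and $\xi=\xi_i$, and normalize so that $(\alpha,\alpha)=4$. Since $\xi(\alpha/2)=-1$, the lattice $\wt\Lambda=\Lambda+\ZZ\alpha/2$ splits as $\ZZ\alpha/2\oplus\Lambda'$, where $\Lambda'=\wt\Lambda\cap\alpha^\perp$. Let $\wt T$ and $T'$ be the tori with character lattices $\wt\Lambda$ and $\Lambda'$.

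Put $y=e^{-\alpha/2}$ and $\pi=(\alpha/2,p)$, and let $p'$ be the component of $p$ orthogonal to $\alpha$. Let $c=c_\alpha$ and $c'=c_{\alpha/2}$, where $c'=0$ if $\alpha/2\notin S$. Define
\[
h=\tfrac12\pi^2+cy^{-2}+c'y^{-1},\qquad z=y\pi .
\]
These functions identify $T^*\CC^\times$ with the open subset $y\neq0$ of the surface
\[
\Sigma=\{(y,z,h):z^2=2(hy^2-c'y-c)\}.
\]
Along $y=0$ we have $z^2=-2c\neq0$, so $\Sigma$ is smooth there, with local coordinates $y,h$. The symplectic form is
\[
-d\pi\wedge\frac{dy}{y}=\frac{dy\wedge dh}{z},
\]
which is regular and nondegenerate along $y=0$. Thus $\wt\cT=\Sigma\times T^*T'$ is a smooth affine symplectic variety containing $T^*\wt T$.

Write $B=\cO(\wt\cT)$ and $B_0=\CC[y]\otimes\cO(T')$. Every $\gamma\in S-\{\alpha,\alpha/2\}$ has $\xi(\gamma)\ge0$, so $e^\gamma\in B_0$. Hence $H\in h+\frac12(p',p')+B_0$ is regular on $\wt\cT$. It follows that $D$ preserves $B$, and we have
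\begin{equation}\label{transv}
Dy=-z .
\end{equation}

The deck group $\Gamma$ of $\wt T\to T$ has order at most two. If it is nontrivial, then $c'=0$, and its generator sends $(y,z,h)$ to $(-y,-z,h)$ and translates $T'$. So $\Gamma$ acts freely on $\wt\cT$. We set
\[
\cT_i=\wt\cT/\Gamma .
\]
This is a smooth affine symplectic variety containing $T^*T$ as a dense open subset. Since $B_0^\Gamma=\cO(U_i)$, it maps to $U_i$, and $T^*T$ is the preimage of $T$.

\begin{lemma}\label{l:extend}
Every integral is regular on $\cT_i$, and its symbol is invariant under the reflection in $\alpha_i$.
\end{lemma}
\begin{proof}
Suppose an integral has the form $F=y^{-m}G$ with $m>0$ and $G\in B-yB$. By \eqref{transv},
\[
0=y^{m+1}DF=mzG+yDG .
\]
As $z$ is a unit modulo $y$, this forces $G\in yB$, a contradiction. So $F\in B$, and $F$ is $\Gamma$-invariant.

Filter $B\subset\cO(\wt T)[p]$ by the degree in $p$. The elements $h^k$ and $h^kz$, $k\geq0$, form a basis of $B$ over $B_0[p']$. Their symbols $(\pi^2/2)^k$ and $(\pi^2/2)^ky\pi$ are linearly independent over $B_0[p']$. Therefore
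\begin{equation}\label{grB}
\gr B=B_0[p',\pi^2,y\pi]\subset B_0[p].
\end{equation}
An element of this ring that is independent of $q$ is even in $\pi$. Now apply Lemma \ref{l:comm}.
\end{proof}

\begin{cor}\label{c:A}
We have $\gr A=\CC[p]^W$. Hence $A=\CC[F_1,\dots,F_r]$ is a polynomial ring, for any integrals $F_k$ whose symbols are basic invariants of $W$.
\end{cor}
\begin{proof}
Lemma \ref{l:extend} for all $i$ gives $\gr A\subset\CC[p]^W$. Proposition \ref{p:exist} gives the reverse inclusion.
\end{proof}

\begin{prop}\label{p:finite}
The map $\cT_i\to\cA\times U_i$ is finite of degree $|W|$.
\end{prop}
\begin{proof}
The ring $B_0[p]$ is a finite module over the Noetherian ring $B_0\otimes\CC[p]^W=\gr(B_0\otimes A)$. By \eqref{grB} and Lemma \ref{l:extend}, $\gr B$ is a submodule of it, so $\gr B$ is finite too. Lifting generators, we see that $B$ is finite over $B_0\otimes A$. As $B_0$ is finite over $\cO(U_i)$, the ring $B$ and its submodule $B^\Gamma$ are finite over $\cO(U_i)\otimes A$.

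Over $T$, a homogeneous basis of $\CC[p]$ over $\CC[p]^W$ is also a basis of $\cO(T^*T)$ over $\cO(T)\otimes A$. So the degree is $|W|$.
\end{proof}

\subsection{Definition of $\cM$}

\begin{defn}
Let $\nu=(f,b):\cM\to\cA\times\PP$ be the normalization of $\cA\times\PP$ in the function field of $T^*T$.
\end{defn}

The map $\nu$ is finite of degree $|W|$. Since $\cT_i$ is normal, Proposition \ref{p:finite} gives
\[
b^{-1}(U_i)=\cT_i,\qquad b^{-1}(T)=T^*T .
\]
Therefore $\cM^\circ=\bigcup_i\cT_i$ is a smooth symplectic open subset of $\cM$, and its complement has codimension at least two. The derivation $D$ is regular on $\cM^\circ$ and $\cM$ is normal, so $D$ preserves $\cO_\cM$.

\subsection{Smoothness}
Call a closed subvariety \emph{invariant} if $D$ preserves its ideal sheaf. We use two theorems of Seidenberg about a derivation of a finitely generated domain over $\CC$. It preserves the integral closure \cite{Sei1}, and it preserves the prime ideal of each irreducible component of the singular locus \cite{Sei2}.

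\begin{prop}\label{p:noinv}
No nonempty invariant subvariety of $\cM$ is contained in $\cM-T^*T$.
\end{prop}
\begin{proof}
Suppose $Z$ is one, with ideal sheaf $I$. The derivation $D$ lifts to the blow-up of $I$, and then to its normalization. Let $v$ be the order of vanishing along an irreducible component of the exceptional divisor, and let $t$ be a uniformizer for $v$. In the valuation ring, $I$ generates an ideal $(t^m)$ with $m\ge1$. This ideal is preserved by $D$, so $Dt\in(t)$. It follows that
\begin{equation}\label{vD}
v(Dg)\ge v(g)\qquad\text{for every rational function }g .
\end{equation}

Apply \eqref{vD} to $g=e^\lambda$. By \eqref{motion} we get $v((\lambda,p))\ge0$ for all $\lambda\in\Lambda$. Apply \eqref{vD} again, to $g=(\lambda,p)$. We find that the vector
\begin{equation}\label{force}
-Dp=\sum_{i=0}^rg_i\alpha_i,\qquad g_i:=c_{\alpha_i}e^{\alpha_i}+\tfrac12c_{\alpha_i/2}\,e^{\alpha_i/2},
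\end{equation}
has no pole along $v$. Here the second term of $g_i$ is omitted if $\alpha_i/2\notin S$.

Define $\eta\in\Hom(\Lambda,\ZZ)$ by $\eta(\lambda)=v(e^\lambda)$. The center of $v$ on $\PP$ lies outside $T$, so $\eta\ne0$. The $\alpha_i$ span $E$ and satisfy a positive linear relation. Hence $J=\{i:\eta(\alpha_i)<0\}$ is a nonempty proper subset of $\{0,\dots,r\}$.

For $i\notin J$ we have $v(g_i)\ge0$. For $i\in J$ we have $v(g_i)=\eta(\alpha_i)<0$. The vectors $\{\alpha_i\}_{i\in J}$ are linearly independent, so these poles cannot cancel in \eqref{force}. This is a contradiction.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{th:M}}
Part (1) is Lemma \ref{l:comm} together with Corollary \ref{c:A}.

Each component of the singular locus of $\cM$ is invariant and misses $T^*T$. By Proposition \ref{p:noinv}, $\cM$ is smooth. The symplectic form $\omega$ extends from $\cM^\circ$ to $\cM$, because the complement has codimension at least two. The zero locus of $\omega^r$ is a divisor missing $\cM^\circ$, so it is empty. This proves (2).

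The map $f$ is projective because $\nu$ is finite. Its fibers are finite over $\PP$, so they have dimension $r$. As $\cM$ and $\cA$ are smooth, $f$ is flat. The ring $\cO(\cM)\subset\cO(T^*T)$ is finite over $A$. In characteristic zero, an element of a domain that is algebraic over the kernel of a derivation lies in that kernel. Hence $\cO(\cM)=A$, and the fibers of $f$ are connected.

Let $\cM_a$ be a smooth fiber; a general fiber is one. The Hamiltonian vector fields of $F_1,\dots,F_r$ are tangent to $\cM_a$ and commute. They are independent at each point of $\cM_a$, since the $dF_k$ are and $\omega$ is nondegenerate. They therefore integrate to a transitive action of $\CC^r$ on the compact connected manifold $\cM_a$. So $\cM_a$ is a complex torus on which these fields are translation invariant. It is projective, hence a torsor under an abelian variety.

Finally, $\cM_a-T^*T$ is the preimage of $\PP-T$ under the finite map $b|_{\cM_a}$, and $\PP-T$ supports an ample divisor. This proves (3). \qed

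\subsection{Laurent solutions}
The lower balances can now be read off from $\cM$. For $S=\Pi$ the answer agrees with the description in \cite{Fl,AvM91}.

\begin{cor}\label{c:Painleve}
A system of affine type has the Painlev\'e property. If a solution is singular at $t=0$, there is a nonempty proper subset $J\subset\{0,\dots,r\}$ such that $e^{\alpha_j}$ has a double pole for $j\in J$ and is regular for $j\notin J$. The solutions with a given $J$ are parametrized by $b^{-1}(\PP_J)$, which has dimension $2r-|J|$.
\end{cor}
\begin{proof}
The vector field $D$ is tangent to the fibers of the proper map $f$, so its flow on $\cM$ is defined for all $t\in\CC$. The $e^\gamma$ are rational functions on $\cM$, regular on $T^*T$. This gives the Painlev\'e property.

By Proposition \ref{p:noinv}, no orbit lies in $\cM-T^*T$, since its Zariski closure would be invariant. So points of $\cM$ correspond bijectively to meromorphic solutions, by taking the value at $t=0$.

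Suppose this value lies over $\PP_J$, and let $\eta(\lambda)$ be the order of $e^\lambda$ at $t=0$. Then $\eta=\sum_{j\in J}m_j\xi_j$ with all $m_j>0$. For $i\notin J$ this gives $\eta(\alpha_i)\ge0$. Viewing $\eta$ as a vector of $E$, we have $p=\eta/t+O(1)$, so $-Dp=\eta/t^2+O(1)$. Comparing with \eqref{force}, each $g_j$ with $j\in J$ has a pole of order exactly two, and hence so does $e^{\alpha_j}$. The dimension count holds because $\nu$ is finite and surjective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary conditions and the proof of Theorem \ref{th:equiv}}

In this section $S$ is irreducible and $0$ lies in the interior of its convex hull. We show that either of the conditions (a) and (c) forces $S$ to be of affine type.

\subsection{The possible spectra}\label{ss:spectra}
Call $\alpha\in S$ \emph{maximal} if it is the longest vector of $S$ on its ray. Consider the condition
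\begin{equation}\label{KT}
\pair{\beta,\alpha^\vee}\in\ZZ_{\le0}\quad\text{for all maximal $\alpha\in S$ and all $\beta\in S$ not proportional to $\alpha$.}
\end{equation}

\begin{theorem}[Kozlov--Treshchev \cite{KT}; see also \cite{DP}]\label{th:KT}
If the $c_\gamma$ are real and \eqref{H} is Birkhoff integrable, then \eqref{KT} holds.
\end{theorem}

Call $S$ \emph{exceptional} if it is the union of an affine base of type $D_4^{(3)}$, with long root $\alpha$, and a nonempty subset of $\{\alpha/3,2\alpha/3\}$.

\begin{lemma}\label{l:list}
If \eqref{KT} holds, then $S$ is of affine type or exceptional.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of maximal vectors. If two of them had opposite directions, then by \eqref{KT} every vector of $S$ off their line would be orthogonal to it. This contradicts irreducibility, as $r\ge2$. So $(\pair{\beta,\alpha^\vee})_{\alpha,\beta\in\Pi}$ is an indecomposable generalized Cartan matrix. By the convexity hypothesis, $\Pi$ satisfies a positive linear relation. Hence the matrix is affine \cite[Theorem 4.3]{Kac}, and $\Pi$ is an affine base.

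Let $t\alpha\in S$ with $\alpha\in\Pi$ and $0<t<1$. For each neighbor $\beta$ of $\alpha$ we have $\pair{\alpha,\beta^\vee}\in\{-1,-2,-3\}$, and $t\pair{\alpha,\beta^\vee}\in\ZZ$ by \eqref{KT}. There are two possibilities. Either $t=1/2$ and $\alpha$ is even, or $t\in\{1/3,2/3\}$ and $\pair{\alpha,\beta^\vee}=-3$ for every neighbor $\beta$. The latter happens only for the long root of $D_4^{(3)}$, and that diagram has no even node.
\end{proof}

\subsection{The Painlev\'e property}

\begin{lemma}\label{l:Kow}
Assume the Painlev\'e property. Let $\alpha\in S$ satisfy $\pair{\beta,\alpha^\vee}<2$ for all $\beta\in S-\{\alpha\}$. Then $\pair{\beta,\alpha^\vee}\in\ZZ_{\le0}$ for all $\beta\in S-\{\alpha,\alpha/2\}$.
\end{lemma}
\begin{proof}
Let $\xi=-2\alpha/(\alpha,\alpha)$. Take any $q_0\in E_\CC$ with $c_\alpha\exp(\alpha,q_0)=-2/(\alpha,\alpha)$. We look for a solution $q=q_0+\xi\log t+u(t)$ on a real interval $(0,t_0]$. Write $u=u_\parallel+u_\perp$ with respect to $\alpha$. The equation of motion becomes
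\[
\ddot u-2t^{-2}u_\parallel=g(t,u),
\]
where for bounded $u$
\[
g=O(t^{-2}|u|^2+t^{\delta-2}),\qquad \partial_ug=O(t^{-2}|u|+t^{\delta-2}),
\]
and $\delta=\min_{\beta\ne\alpha}(2+(\beta,\xi))>0$.

Fix $0<\theta<\min(\delta,1)$. The operator on the left has the right inverse
\[
u_\parallel=\frac{t^2}3\int_{t_0}^ts^{-1}g_\parallel\,ds-\frac1{3t}\int_0^ts^2g_\parallel\,ds,\qquad u_\perp=\int_0^t\!\!\int_{t_0}^{s}g_\perp\,ds'\,ds .
\]
It takes $|g|\le t^{\theta-2}$ to $|u|\le Ct^\theta$, with $C$ independent of $t_0$. For small $t_0$, the contraction principle on $\{|u|\le t^\theta\}$ gives a solution. Along it,
\[
e^\beta\sim\exp(\beta,q_0)\,t^{(\beta,\xi)}\qquad(t\to0).
\]

By the Painlev\'e property each $(\beta,\xi)$ is an integer, so it is at least $-1$ for $\beta\ne\alpha$. Moreover $p$ is meromorphic by \eqref{motion}, so $\dot p$ has no residue at $0$. The component of this residue orthogonal to $\alpha$ gives
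\[
\sum_{(\beta,\xi)=-1}c_\beta\exp(\beta,q_0)\,\beta_\perp=0 .
\]
This holds for all $q_0$ in an affine hyperplane parallel to $\alpha^\perp$, and the vectors $\beta_\perp$ in the sum are distinct. Hence each of them is zero. So $(\beta,\xi)=-1$ only for $\beta=\alpha/2$.
\end{proof}

\begin{prop}\label{p:c to d}
The Painlev\'e property implies that $S$ is of affine type.
\end{prop}
\begin{proof}
We check the hypothesis of Lemma \ref{l:Kow} for every maximal $\alpha$, by descending induction on its length. If $\beta\ne\alpha$ and $|\beta|\le|\alpha|$, then $\pair{\beta,\alpha^\vee}<2$. If $|\beta|>|\alpha|$, let $\beta'$ be the maximal vector on the ray of $\beta$. As $\alpha$ is maximal, it is not on that ray. The lemma applied to $\beta'$ gives $(\alpha,\beta')\le0$, so $\pair{\beta,\alpha^\vee}\le0$.

Thus the conclusion of Lemma \ref{l:Kow} holds for every maximal $\alpha$. It implies \eqref{KT} and excludes $\alpha/3$ and $2\alpha/3$. Now apply Lemma \ref{l:list}.
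\end{proof}

\subsection{The exceptional spectra}
Theorem \ref{th:KT} does not exclude the exceptional spectra, so we treat them directly.

\begin{prop}\label{p:exc}
If $S$ is exceptional, every integral is a polynomial in $H$.
\end{prop}

\sss{Reduction to a first order deformation} Normalize the base to be $(6,0)$, $(-3,\sqrt3)$, $(0,-2\sqrt3)$, and put $y=e^{-q_1}$ and $w=e^{\sqrt3q_2}$. By Lemma \ref{l:comm}, integrals lie in $\CC[y^{\pm1},w^{\pm1},p_1,p_2]$. Give $p_1$ and $p_2$ weight $3$, give $y$ weight $-1$, and give $w$ weight $9$. The Poisson bracket is homogeneous for this grading, and
\[
H=H^0+c''y^{-j}+(\text{terms of weight}<j),\qquad H^0=\tfrac12(p_1^2+p_2^2)+cy^{-6}+c'y^3w .
\]
Here $j\in\{2,4\}$, $cc'c''\neq0$, and $H^0$ has weight $6$.

Let $F\ne0$ be an integral with top weight part $F^0$. We shall show that $F^0$ is a scalar multiple of a power of $H^0$. Subtracting the same multiple of the same power of $H$ lowers the weight, so the proposition then follows by induction.

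Let $F^1$ be the part of $F$ whose weight is $6-j$ below that of $F^0$. The equation $\{H,F\}=0$ gives
\[
\{H^0,F^0\}=0,\qquad \{H^0,F^1\}+c''\{y^{-j},F^0\}=0 .
\]
So, over $\CC[\epsilon]$ with $\epsilon^2=0$, the function $G=F^0+\epsilon F^1/c''$ commutes with
\[
h+\tfrac12p_2^2+c'y^3w,\qquad h:=\tfrac12p_1^2+cy^{-6}+\epsilon y^{-j}.
\]

\sss{Expansion in $w$} Put $z=y^3p_1$ and $n=6-j\in\{2,4\}$. Then
\[
z^2=P(y):=2hy^6-2c-2\epsilon y^n .
\]
Every element of $\CC[\epsilon][y^{\pm1},p_1,p_2]$ is uniquely of the form $a+a^*z$, with $a,a^*\in\CC[\epsilon][h,p_2][y^{\pm1}]$. Let $X$ be the time derivative for the Hamiltonian $h$, and let $\partial=y^{-2}\,d/dy$ with $h$ and $p_2$ held fixed. Then
\begin{equation}\label{X}
X(a+a^*z)=-\big(P\,\partial a^*+\tfrac12a^*\partial P\big)-(\partial a)z .
\end{equation}

Write $G=\sum_kG_kw^k$ and $s=\sqrt3p_2$. The lowest nonzero coefficient satisfies $(X+ks)G_k=0$. Looking at the highest power of $p_2$, we see that $k=0$. The same argument shows that a function commuting with $H^0$ vanishes if its coefficient of $w^0$ does.

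We claim that $XG_0=0$ forces $G_0=g(h,p_2)$ for a polynomial $g$. Indeed, write $G_0=a+a^*z$. By \eqref{X}, $\partial a=0$. If $a^*\ne0$, then \eqref{X} forces its top degree in $y$ to be $-3$ and its bottom degree to be $0$, which is absurd.

The coefficient of $w$ in the equation for $G$ is
\[
(X+s)G_1+c'y^3\big(3p_1g_h-\sqrt3\,g_{p_2}\big)=0 .
\]
Since $X(y^3)=-3p_1y^3$, the function $\psi=G_1-c'g_hy^3$ satisfies
\begin{equation}\label{psi}
(X+s)\psi=\rho\,y^3,\qquad \rho:=\sqrt3\,c'\,(g_{p_2}-p_2g_h).
\end{equation}

\sss{The obstruction} Suppose $\rho\not\equiv0$ modulo $\epsilon$. Extend scalars to $\CC(h,p_2)[\epsilon]$, where $\rho$ and $s$ are units. Write $\psi=a+a^*z$. By \eqref{X} and \eqref{psi}, we have $sa^*=\partial a$ and
\[
\mathcal La=s\rho\,y^3,\qquad\mathcal L:=s^2-P\partial^2-\tfrac12(\partial P)\partial .
\]
A direct calculation gives
\[
\mathcal Ly^m=(s^2-2hm^2)\,y^m+\epsilon\,m(2m-6+n)\,y^{m+n-6}+2c\,m(m-3)\,y^{m-6}.
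\]

Write $a=\sum a_my^m$. As $s^2-2hm^2$ is a unit, the top degree of $a$ is $3$, and $a_3$ is a unit. The last term shows that the bottom degree of $a$ is $0$ or $3$. The coefficients of $y^{-5}$ and $y^{-4}$ in $\mathcal La$ are then $-4ca_1$ and $-4ca_2$, so $a_1=a_2=0$. The coefficient of $y^{n-3}$ is now $3n\epsilon a_3\ne0$. This is a contradiction, since $n-3\ne3$.

Hence $g_{p_2}\equiv p_2g_h$ modulo $\epsilon$. So $g$ is congruent to a polynomial in $h+\frac12p_2^2$, and by homogeneity to $\kappa(h+\frac12p_2^2)^k$ for some $\kappa\in\CC$ and $k\ge0$. Then $F^0-\kappa(H^0)^k$ commutes with $H^0$ and has zero coefficient of $w^0$, so it vanishes. This proves Proposition \ref{p:exc}. \qed

\subsection{Finishing the proof of Theorem \ref{th:equiv}}
Theorem \ref{th:M} with $\Lambda=\ZZ S$ gives (d)$\Rightarrow$(b), and (b)$\Rightarrow$(a) holds by definition. Theorem \ref{th:KT}, Lemma \ref{l:list} and Proposition \ref{p:exc} give (a)$\Rightarrow$(d). Corollary \ref{c:Painleve} gives (d)$\Rightarrow$(c), and Proposition \ref{p:c to d} gives (c)$\Rightarrow$(d). \qed

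\begin{thebibliography}{99}

\bibitem{AvM80} M.~Adler and P.~van Moerbeke, \emph{Completely integrable systems, Euclidean Lie algebras, and curves}, and \emph{Linearization of Hamiltonian systems, Jacobi varieties and representation theory}, Adv. Math. 38 (1980), 267--317 and 318--379.

\bibitem{AvM82} M.~Adler and P.~van Moerbeke, \emph{Kowalewski's asymptotic method, Kac--Moody Lie algebras and regularization}, Comm. Math. Phys. 83 (1982), 83--106.

\bibitem{AvM91} M.~Adler and P.~van Moerbeke, \emph{The Toda lattice, Dynkin diagrams, singularities and Abelian varieties}, Invent. Math. 103 (1991), 223--278.

\bibitem{AvMV} M.~Adler, P.~van Moerbeke and P.~Vanhaecke, \emph{Algebraic integrability, Painlev\'e geometry and Lie algebras}, Ergeb. Math. Grenzgeb. (3) 47, Springer, 2004.

\bibitem{Bog} O.~I.~Bogoyavlensky, \emph{On perturbations of the periodic Toda lattice}, Comm. Math. Phys. 51 (1976), 201--209.

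\bibitem{DP} P.~A.~Damianou and V.~G.~Papageorgiou, \emph{On an integrable case of Kozlov--Treshchev Birkhoff integrable potentials}, Regul. Chaotic Dyn. 12 (2007).

\bibitem{Deh} D.~Dehainsala, \emph{Algebraic integrability and geometry of the $\mathfrak d_3^{(2)}$ Toda lattice}, Regul. Chaotic Dyn. 16 (2011).

\bibitem{ES} N.~Ercolani and E.~D.~Siggia, \emph{Painlev\'e property and geometry}, Physica D 34 (1989), 303--346.

\bibitem{Fl} H.~Flaschka, \emph{The Toda lattice in the complex domain}, in Algebraic Analysis, Vol.~I, Academic Press, 1988.

\bibitem{Ino} V.~I.~Inozemtsev, \emph{The finite Toda lattices}, Comm. Math. Phys. 121 (1989), 629--638.

\bibitem{JY} X.~Jin and Z.~Yun, \emph{Mirror symmetry of the affine Toda systems}, arXiv:2605.21159.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KT} V.~V.~Kozlov and D.~V.~Treshchev, \emph{Polynomial integrals of Hamiltonian systems with exponential interaction}, Math. USSR-Izv. 34 (1990), 555--574.

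\bibitem{KT2} V.~V.~Kozlov and D.~V.~Treshchev, \emph{Kovalevskaya numbers of generalized Toda chains}, Math. Notes 46 (1989).

\bibitem{KJC} V.~B.~Kuznetsov, M.~F.~J{\o}rgensen and P.~L.~Christiansen, \emph{New boundary conditions for integrable lattices}, J. Phys. A 28 (1995), 4639--4654.

\bibitem{LDD} B.~L.~Lietap Ndi, D.~Dehainsala and J.~Dongho, \emph{Algebraic complete integrability of the $a_4^{(2)}$ Toda lattice}, SIGMA 20 (2024).

\bibitem{vMM} P.~van Moerbeke and D.~Mumford, \emph{The spectrum of difference operators and algebraic curves}, Acta Math. 143 (1979), 93--154.

\bibitem{Sei1} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem{Sei2} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967), 22--42.

\bibitem{Skl} E.~K.~Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988), 2375--2389.

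\bibitem{Zig} S.~L.~Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics.~I}, Funct. Anal. Appl. 16 (1982), 181--189.

\end{thebibliography}

\end{document}
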